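\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Per}{\mathrm{P}}
\newcommand{\U}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\q}{\mathfrak{q}}

\title{\bf Ground states of the twisted\\ integrable spin-one XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrable spin-one XXZ chain with $N$ sites and anisotropy parameter $x$ is studied for a diagonal and an anti-diagonal twist. In both cases, it has a zero-energy state related to alternating sign matrices. Hagendorf and Morin-Duchesne made three conjectures on the position of these states in the spectrum. The conjecture for the anti-diagonal twist is proved in full. For the diagonal twist and odd $N$, the sign and the degeneracy of the ground-state energy are determined for all real $x$, with a transition at exactly $|x|=\sqrt2$. The conjectured number of negative eigenvalues is shown to be wrong for every odd $N\geqslant 11$. For the diagonal twist and even $N$, the conjecture is proved for $|x|\geqslant2$. For $|x|<2$, it is proved in part. The proofs combine the fusion relation of the nineteen-vertex model with the Perron--Frobenius theorem in three different bases.

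\medskip
\noindent Keywords: integrable spin-one XXZ chain, nineteen-vertex model, lattice supersymmetry, Perron--Frobenius theorem.
\end{abstract}

\section{Introduction}

Alternating sign matrices entered the theory of spin chains through the observations of Razumov and Stroganov \cite{RS} on the spin-$\frac12$ XXZ chain at $\Delta=-1/2$. Such observations concern an eigenvector whose eigenvalue is explicitly known. It is a separate problem to show that this vector is the ground state. In the spin-$\frac12$ case, Yang and Fendley \cite{YF} did so by locating the ground state in a sector where the chain is supersymmetric. Hagendorf and Li\'enardy \cite{HL} treated the supersymmetric eight-vertex model with the help of cohomology.

For the integrable spin-one XXZ chain \cite{ZF}, combinatorial eigenvectors exist for every value of the anisotropy parameter $x$. Hagendorf \cite{H13,H15} found a lattice supersymmetry of this chain and constructed a zero-energy state for a diagonal twist. Hagendorf and Morin-Duchesne \cite{HM} constructed a second one for an anti-diagonal twist, and expressed components and scalar products of both through the enumerations of Kuperberg \cite{Kup}. These results do not say whether the states are ground states, or whether they are unique. On the basis of computations for $N\leqslant7$ sites, three conjectures were stated in \cite{HM}. They include a negative eigenvalue for odd $N$ and $0<|x|<\sqrt2$, which had been noticed by Weston and Yang. Earlier, Frahm and Martins \cite{FM} had predicted the corresponding level crossing from conformal field theory and finite-size numerics. To our knowledge, none of the three conjectures has been settled.

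We settle two of them and a part of the third. The conjecture for the anti-diagonal twist is true. For the diagonal twist and odd $N$, everything that it asserts about the ground states is true, but its assertion about the excited states is false from $N=11$ on. For the diagonal twist and even $N$, we prove the conjecture for $|x|\geqslant2$, in two $N$-dependent windows around $|x|=2$ and $x=0$, and for all $x$ in certain sectors. We do not prove it in general.

The main tool is a criterion, derived from the fusion relation, which turns Perron--Frobenius information in two sectors into the exact value of the ground-state energy. We apply it in the canonical basis and in a basis of height paths. The latter is a fused trigonometric version of Baxter's vertex-face correspondence \cite{Bax}, written in Pasquier's form \cite{Pas}. The fact that a twist can act on heights by a reflection underlies the work of Niccoli and Terras \cite{NT}. The threshold $\sqrt2$ comes from a comparison of the two twists in a third basis. It involves a non-local sign of the type used by Kennedy \cite{Ken} and by Okunishi and Harada \cite{OH}.

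The paper is organised as follows. Section~\ref{sec:chain} defines the chain and states the results. Section~\ref{sec:tools} contains the criterion and the facts on supersymmetry that we need. Sections~\ref{sec:AD} and~\ref{sec:D} give the proofs for the anti-diagonal and the diagonal twist. Section~\ref{sec:concl} discusses the case that remains open. The point $x=0$ and the construction of the height basis are treated in two appendices.

\section{The integrable spin-one XXZ chain}\label{sec:chain}

\subsection{Hamiltonians and zero-energy states}

\paragraph{Definition.} Let $N\geqslant2$ and $V=(\mathbb C^3)^{\otimes N}$. The canonical basis vectors are $\ket{\sigma}=\ket{\sigma_1\cdots\sigma_N}$ with $\sigma_j\in\{1,0,-1\}$. We also write $\U,\Dn$ for $1,-1$, and $s^3=\mathrm{diag}(1,0,-1)$. For real $x$ and $\sigma=\pm1$, the Hamiltonian density is
\begin{equation}\label{eq:h}
\begin{aligned}
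h\ket{\sigma\sigma}&=x^2\ket{\sigma\sigma}, &
h\ket{\sigma,-\sigma}&=\ket{\sigma,-\sigma}-\ket{-\sigma,\sigma}+x\ket{00},\\
h\ket{\sigma0}&=(1+\tfrac{x^2}2)\ket{\sigma0}+\ket{0\sigma}, &
h\ket{00}&=2\ket{00}+x\ket{\U\Dn}+x\ket{\Dn\U},\\
h\ket{0\sigma}&=(1+\tfrac{x^2}2)\ket{0\sigma}+\ket{\sigma0}.
\end{aligned}
\end{equation}
The diagonal, anti-diagonal and periodic boundary conditions correspond to the matrices
\[
\Omega_\D\ket\sigma=(-1)^\sigma\ket\sigma,\qquad \Omega_\AD\ket\sigma=-\ket{-\sigma},\qquad \Omega_\Per=1 .
\]
Each of them defines a twisted translation $S\ket{\sigma_1\cdots\sigma_N}=(\Omega\ket{\sigma_N})\otimes\ket{\sigma_1\cdots\sigma_{N-1}}$ and a Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{j=1}^{N-1}h_{j,j+1}+\Omega_1h_{N,1}\Omega_1=\sum_{j=0}^{N-1}S^jh_{12}S^{-j},
\end{equation}
which commutes with $S$. We add the subscripts $\D$, $\AD$, $\Per$ when needed. The operators $H_\D$ and $H_\AD$ are those of \cite[Section 2.1]{HM}, where $S$ is called $S'$.

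\paragraph{Symmetries.} Let $M=\sum_js_j^3$, and let $F\ket\sigma=\ket{-\sigma}$ be the spin reversal. We also write $M$ for an eigenvalue of $M$. The operators $F$ and $(-1)^M$ commute with $H$ and $S$, and so does $M$ unless the twist is anti-diagonal. Conjugation by $\mathrm{diag}(1,\ii,1)^{\otimes N}$ changes $x$ to $-x$ and preserves $S$, $M$ and $F$. In the proofs, we therefore assume $x\geqslant0$. We set
\[
\tau=(-1)^{N+1},
\]
and call the eigenspace $S=\tau$ the \emph{supersymmetric sector}.

\paragraph{Conjectures.} Theorems 2.2 and 2.4 of \cite{HM} provide, for all real $x$, a vector $\ket{\phi_\D}\neq0$ in the kernel of $H_\D$, and a vector $\ket{\phi_\AD}$ in the kernel of $H_\AD$ with $(\phi_\AD)_{\U\cdots\U}=1$. The first one has $M=0$ and lies in the supersymmetric sector \cite{H15}. Conjectures 2.5--2.7 of \cite{HM} amount to the following statements.
\begin{itemize}
\item[(C1)] For even $N$, $H_\D\geqslant0$. The kernel has dimension $1$ if $x\neq0$, and $N+1$ if $x=0$.
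\item[(C2)] For odd $N$ and $0<|x|<\sqrt2$, the lowest eigenvalue of $H_\D$ is negative and doubly degenerate, and the next one is a non-degenerate zero. For $x=0$, $|x|=\sqrt2$ and $|x|>\sqrt2$, $H_\D\geqslant0$ and the kernel has dimension $2N+1$, $3$ and $1$, respectively.
\item[(C3)] For all $N$, $H_\AD\geqslant0$. The kernel has dimension $1$ if $x\neq0$, and $3$ if $x=0$.
\end{itemize}

\subsection{Ground states}

\paragraph{Anti-diagonal twist.} Our first result proves (C3) and gives the signs of all components.

\begin{theorem}\label{thm:AD}
For all $N\geqslant2$ and $x\in\mathbb R$, we have $H_\AD\geqslant0$. The kernel is spanned by $\ket{\phi_\AD}$ if $x\ne0$, and has dimension three if $x=0$. For $x>0$, every component $(\phi_\AD)_\sigma$ with $N-M$ even is non-zero, and its sign is
\[
(-1)^{N(N-M)/2}\prod_{j:\,\sigma_j=0}(-1)^j,\qquad M=\sigma_1+\dots+\sigma_N .
\]
\end{theorem}

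\paragraph{Diagonal twist, odd size.} The next theorem proves all statements of (C2) on the ground states.

\begin{theorem}\label{thm:odd}
Let $N\geqslant3$ be odd. If $x=0$, then $H_\D\geqslant0$ and the kernel has dimension $2N+1$. If $x\neq0$, then the following holds.
\begin{enumerate}
\item[(i)] On the subspace of even $M$, $H_\D\geqslant0$ and the kernel is spanned by $\ket{\phi_\D}$.
\item[(ii)] On the subspace of odd $M$, the lowest eigenvalue is negative, zero or positive according as $|x|<\sqrt2$, $|x|=\sqrt2$ or $|x|>\sqrt2$. For $|x|\leqslant\sqrt2$, it has multiplicity two on this subspace, with eigenvectors of magnetisation $M=\pm1$.
\end{enumerate}
\end{theorem}

The remaining statement of (C2) fails, but only beyond the sizes examined in \cite{HM}.

\begin{theorem}\label{thm:counter}
Let $N\geqslant3$ and $M$ be odd, with $|M|\leqslant N$. As $x\to0$, the lowest eigenvalue of $H_\D$ with magnetisation $M$ is
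\begin{equation}\label{eq:pert}
\frac{M^2-N}{N-1}\,x^2+O(x^4).
\end{equation}
Hence, for every odd $N\geqslant11$ and small enough $x\neq0$, there are at least four negative eigenvalues, counted with multiplicity, and \textup{(C2)} is false. If $N$ is not a square, then their number for small enough $x\neq0$ is exactly $2\lfloor(\sqrt N+1)/2\rfloor$.
\end{theorem}

\paragraph{Diagonal twist, even size.} For (C1), we obtain the following.

\begin{theorem}\label{thm:even}
Let $N\geqslant2$ be even.
\begin{enumerate}
\item[(i)] The statement \textup{(C1)} holds for $|x|>2\cos\frac{\pi}{2N+2}$, and thus for all $|x|\geqslant2$. It also holds for $|x|<\varepsilon_N$, with some $\varepsilon_N>0$.
\item[(ii)] For every $x\neq0$, $H_\D$ is positive definite on the subspace of odd $M$. On the supersymmetric sector, it is non-negative and its kernel is spanned by $\ket{\phi_\D}$.
\end{enumerate}
\end{theorem}

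\paragraph{Inhomogeneous model.} Let $T^{(1)}(z|w)$ be the ten-vertex transfer matrix of \cite{HM}, with inhomogeneity parameters $w=(w_1,\dots,w_N)$. The two zero-energy states are homogeneous limits of vectors $\ket{\psi_\D}$ and $\ket{\psi_\AD}$ that it annihilates for all $z$. In \cite{HM}, the uniqueness of $\ket{\psi_\D}$ was derived from the assumed completeness of the Bethe ansatz, and the limit of $\ket{\psi_\AD}$ was established along special paths. Both restrictions can be removed.

\begin{corollary}\label{cor}
Let $x>0$, $x\neq2$. For both twists, $\bigcap_z\ker T^{(1)}(z|w)$ is one-dimensional for generic $w$, and for all $w$ near $(1,\dots,1)$. The vector $\ket{\psi_\AD}$ extends holomorphically to a complex neighbourhood of this point.
\end{corollary}

\section{Transfer matrices and positivity}\label{sec:tools}

Throughout this section, $x>0$.

\subsection{The fusion relation}

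Write $x=q+q^{-1}$ with $q=e^\eta$, where $\eta\geqslant0$ or $\eta\in\ii(0,\pi/2)$, and let $[z]=z-z^{-1}$. For both twists and $\eta\neq0$, the homogeneous transfer matrices $T^{(1)}$ and $T^{(2)}$ of the ten- and nineteen-vertex models commute and satisfy \cite[Sections 3.2 and 3.5]{HM}
\begin{equation}\label{eq:fusion}
\begin{gathered}
T^{(1)}(z)T^{(1)}(qz)=T^{(2)}(z)+\big([q^2z][z/q]\big)^N,\\
T^{(2)}(1)=([q][q^2])^NS,\qquad H=N+\tfrac12[q^2]\,\partial_z\log T^{(2)}(z)\big|_{z=1}.
\end{gathered}
\end{equation}
Put $\{t\}=\sinh(\eta t)/\sinh\eta$ and $\T(t)=[q]^{-N}T^{(1)}(e^{\eta t})$. Explicitly,
\[
\T(t)=\mathrm{tr}_0\big(\ii\varsigma_0\,L_{0N}(t)\cdots L_{01}(t)\big),\qquad
L(t)=\begin{pmatrix}\{t+s^3\}&\sqrt x\,b^-\\ \sqrt x\,b^+&\{t-s^3\}\end{pmatrix}.
\]
Here $b^\pm$ raise and lower the spin with unit coefficients, and $\varsigma$ is the Pauli matrix $\varsigma^3$ for the diagonal twist and $\varsigma^1$ for the anti-diagonal twist. This expression extends continuously to $\eta=0$. Let $\Gamma=F$ for the diagonal twist, and $\Gamma=(-1)^M$ for the anti-diagonal twist.

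\begin{lemma}\label{lem:T}
The operator $\T(t)$ commutes with $H$ and $S$, and anticommutes with $\Gamma$. Moreover, with $\nu=\eta/\sinh2\eta\neq0$,
\begin{equation}\label{eq:key}
\T(t)\T(t+1)=x^N\big((1-N\nu t)(S-\tau)+\nu t\,SH\big)+O(t^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\neq0$. The commutation follows from \eqref{eq:fusion}. Conjugating $L$ by the spin reversal or by $(-1)^{s^3}$ is the same as conjugating it by $\varsigma^1$ or $\varsigma^3$, respectively. This gives the anticommutation. By \eqref{eq:fusion},
\[
[q]^{-2N}T^{(2)}(e^{\eta t})=x^NS\big(1+\nu t(H-N)\big)+O(t^2).
\]
Adding $(\{t+2\}\{t-1\})^N=(-x)^N(1-N\nu t)+O(t^2)$ yields \eqref{eq:key}. The case $\eta=0$, where $\nu=1/2$, follows by continuity.
\end{proof}

The doubling of the spectrum caused by $\T(t)$ was observed in \cite{HM}. We use it as follows.

\begin{proposition}\label{prop:crit}
Consider either twist. Suppose that $V=V_+\oplus V_-$, where both subspaces are invariant under $H$ and $S$. Suppose that the lowest eigenvalue $E_\pm$ of $H$ on $V_\pm$ is non-degenerate in $V_\pm$, and that $S=\pm\tau$ on its eigenvector. Then $E_+=0<E_-$.
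\end{proposition}

\begin{proof}
Let $W$ be the joint eigenspace $H=E_-$, $S=-\tau$. It is invariant under $\Gamma$ and $\T(t)$. By \eqref{eq:key} at $t=0$, $\T(1)$ is invertible on $W$. Since it anticommutes with $\Gamma$, the dimension of $W$ is even. But $W\cap V_-$ is one-dimensional, so $W\cap V_+\neq0$. The lowest eigenvector in $V_+$ has $S=\tau$, and therefore $E_+<E_-$.

Thus $H$ has a unique ground state $\ket\phi$, with energy $E_+$. It is an eigenvector of both $\Gamma$ and $\T(t)$. As these anticommute, $\T(t)\ket\phi=0$ for all $t$. The term of order $t$ in \eqref{eq:key} gives $H\ket\phi=0$.
\end{proof}

\subsection{The Perron--Frobenius theorem}

To a sum of real symmetric bond terms we associate a graph on the basis vectors. It has one edge for each pair of non-zero off-diagonal entries of each term, so that multiple edges may occur. We say that the sum has \emph{Perron--Frobenius form} if all these entries are negative and the graph is connected.

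\begin{lemma}\label{lem:PF}
Let $K$ have Perron--Frobenius form. Its lowest eigenvalue is non-degenerate. The eigenvector has positive components, and is fixed by every permutation matrix that commutes with $K$. Let $K'$ be obtained by multiplying the entries of each edge $e$ by a sign $\epsilon_e$. If the product of the $\epsilon_e$ along some cycle is $-1$, then the lowest eigenvalue of $K'$ is strictly larger than that of $K$.
\end{lemma}

\begin{proof}
The first part is the Perron--Frobenius theorem. Let $\psi$ be a real ground state of $K'$, and $\bar\psi$ the vector with components $|\psi_\alpha|$. Then $\langle\psi|K'|\psi\rangle\geqslant\langle\bar\psi|K|\bar\psi\rangle$. If the lowest eigenvalues were equal, then $\bar\psi$ would be the positive ground state of $K$, and $\epsilon_e\psi_\alpha\psi_\beta>0$ for each edge $e=\{\alpha,\beta\}$. The product over the cycle gives a contradiction.
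\end{proof}

A \emph{transfer} of $\delta$ units on the bond $(j,j+1)$ is the move $(\sigma_j,\sigma_{j+1})\to(\sigma_j+\delta,\sigma_{j+1}-\delta)$. Unit transfers on the bonds $j=1,\dots,N-1$ connect all configurations of a given magnetisation. Indeed, moving units to the left as long as possible ends in a configuration $\U\cdots\U\Dn\cdots\Dn$ or $\U\cdots\U0\Dn\cdots\Dn$, which is determined by $M$.

\subsection{Supersymmetry}\label{sec:susy}

Let $\Omega=\Omega_\D$ or $\Omega_\Per$, and let $W_N$ be the supersymmetric sector for $N$ sites. We use the following result of Hagendorf \cite[Section 2.2]{H13}. Suppose that $\q:\mathbb C^3\to\mathbb C^3\otimes\mathbb C^3$ conserves the magnetisation, and that for some $\chi$ and all $v$,
\begin{equation}\label{eq:coass}
(\q\otimes1-1\otimes\q)\q v=\chi\otimes v-v\otimes\chi .
\end{equation}
Let $\q_j$ be $(-1)^{j-1}\q$ acting on site $j$, let $\q_0=(-1)^NS\q_N$, and let $Q_N=\sqrt{N/(N+1)}\sum_{j=0}^N\q_j$. Then $Q_N$ maps $W_N$ to $W_{N+1}$, and $Q_NQ_{N-1}=0$. Furthermore, $Q_N^\dagger Q_N+Q_{N-1}Q_{N-1}^\dagger$ is the restriction to $W_N$ of the twisted Hamiltonian with density
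\begin{equation}\label{eq:dens}
\q\q^\dagger-(\q^\dagger\otimes1)(1\otimes\q)-(1\otimes\q^\dagger)(\q\otimes1)+\tfrac12(\q^\dagger\q\otimes1+1\otimes\q^\dagger\q).
\end{equation}
The supersymmetry of the spin-one XXZ chain, also due to \cite{H13}, corresponds to
\[
\q\ket\U=\tfrac x2(\ket{\U0}-\ket{0\U}),\qquad \q\ket0=\ket{\U\Dn}-\ket{\Dn\U},\qquad \q\ket\Dn=\tfrac x2(\ket{0\Dn}-\ket{\Dn0}).
\]
In this case, \eqref{eq:coass} holds with $\chi=\frac x2(\ket{\U\Dn}+\ket{\Dn\U}-\frac x2\ket{00})$, and \eqref{eq:dens} equals $h$.

\begin{lemma}\label{lem:susy}
The Hamiltonians $H_\D$ and $H_\Per$ are non-negative on their supersymmetric sectors. The dimension of the kernel in this sector does not depend on $x>0$.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, we use Witten's conjugation argument \cite{Wit}. The kernel is isomorphic to $\ker Q_N/\mathrm{im}\,Q_{N-1}$. Let $g=\sqrt{x/2}$ and $G=\mathrm{diag}(1,g,1)$. Then $\q(x)=g\,(G\otimes G)\q(2)G^{-1}$, and $G^{\otimes N}$ commutes with $S$. Hence $Q_N(x)=g\,G^{\otimes(N+1)}Q_N(2)(G^{\otimes N})^{-1}$, and the quotients for $x$ and for $2$ are isomorphic.
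\end{proof}

\section{Anti-diagonal twist}\label{sec:AD}

We treat a class of matrices that will reappear for the diagonal twist. Call a real symmetric matrix $k$ on $V$ \emph{admissible} if its off-diagonal entries are positive for transfers of $\pm1$ unit on the bond $(1,2)$, negative for transfers of $\pm2$ units on this bond, and zero otherwise. The entries may depend on the whole configuration. For $x>0$, $h_{12}$ is admissible.

\begin{lemma}\label{lem:adm}
Let $k$ be admissible, and suppose that $K=\sum_{j=0}^{N-1}S_\AD^jkS_\AD^{-j}$ commutes with $S_\AD$. Let $V_\pm$ be the eigenspace $(-1)^M=\pm(-1)^N$. Then the lowest eigenvalue of $K$ on $V_\pm$ is non-degenerate in $V_\pm$, and $S_\AD=\pm\tau$ on its eigenvector.
\end{lemma}

\begin{proof}
Let $\zeta_j=(-1)^j\ii^N$ and $\ket\sigma_*=\prod_j\zeta_j^{\sigma_j}\ket\sigma$. In this basis, the entry of $k$ for a transfer of $\delta$ units acquires the factor $(-1)^\delta$, and so becomes negative. Since $\zeta_{j+1}=-\zeta_j$ and $\zeta_1^{-1}=-\zeta_N$, we have
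\[
S_\AD\ket{\sigma_1\cdots\sigma_N}_*=-(-1)^M\ket{-\sigma_N,\sigma_1,\dots,\sigma_{N-1}}_* .
\]
On $V_\pm$, the operator $S_\AD$ is therefore $\pm\tau$ times a permutation matrix. It follows that all terms of $K$ have non-positive off-diagonal entries. The terms with $j\leqslant N-2$ connect all configurations of equal magnetisation. The last term changes $\sigma_N$ and $\sigma_1$ by the same amount, and thus connects the magnetisations $M$ and $M+2$. Hence $K$ has Perron--Frobenius form on $V_\pm$, and Lemma~\ref{lem:PF} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AD}]
The case $x=0$ is in Appendix~\ref{app:zero}. For $x>0$, Lemma~\ref{lem:adm} and Proposition~\ref{prop:crit} show that $H_\AD\geqslant0$ and that its kernel is a line in $V_+$. This line contains $\ket{\phi_\AD}$. It is spanned by a positive combination of all the $\ket\sigma_*$ in $V_+$. Thus $(\phi_\AD)_\sigma$ is a positive multiple of $\prod_j\zeta_j^{\sigma_j-1}$, which is the stated sign.
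\end{proof}

The proof also gives $S_\AD\ket{\phi_\AD}=\tau\ket{\phi_\AD}$. Since $S_\AD^N=(-1)^NF$, we recover the fact that
\begin{equation}\label{eq:sectorAD}
F\ket{\phi_\AD}=(-1)^M\ket{\phi_\AD}=(-1)^N\ket{\phi_\AD}.
\end{equation}

\section{Diagonal twist}\label{sec:D}

\subsection{The height basis}

In the canonical basis, $\Omega_\D$ acts by signs. We now pass to a basis in which it acts like $\Omega_\AD$. Let $x=2\cosh\eta$, $c_a=2\cosh(a\eta)$ and
\[
h^\eta=h+\sinh(2\eta)\,(s^3\otimes1-1\otimes s^3).
\]
The additional term telescopes, so that $H_\D=\sum_{j=0}^{N-1}S_\D^jh^\eta_{12}S_\D^{-j}$. The next lemma is proved in Appendix~\ref{app:heights}.

\begin{lemma}\label{lem:frames}
For real $\eta$, there are vectors $t_{a,b}\in\mathbb C^3$, with $a\in\mathbb Z$ and $b-a\in\{0,\pm2\}$, which have the following properties.
\begin{enumerate}
\item[(i)] $\Omega_\D t_{a,b}=-t_{-a,-b}$.
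\item[(ii)] At $\eta=0$, $t_{a,a+2\sigma}=\pm v_\sigma$ for a fixed orthonormal basis $v_1,v_0,v_{-1}$.
\item[(iii)] $h^\eta(t_{a,b}\otimes t_{b,a'})=\sum_{b'}k^{a,a'}_{b',b}\,t_{a,b'}\otimes t_{b',a'}$, with symmetric matrices $k^{a,a'}$. Their diagonal entries are real rational functions of $x$ and the $c_m$, and their off-diagonal entries are
\begin{equation}\label{eq:weights}
k^{a,a\pm2}_{a,a\pm2}=\frac{\sqrt{c_{a\mp1}c_{a\pm3}}}{c_{a\pm1}},\qquad
k^{a,a}_{a,a\pm2}=\frac{x\sqrt{c_ac_{a\pm2}}}{c_{a\pm1}},\qquad
k^{a,a}_{a-2,a+2}=-\frac{\sqrt{c_{a-2}c_{a+2}}}{c_a}.
\end{equation}
\end{enumerate}
For heights of modulus at most $N$, all these quantities are analytic in the strip $|\mathrm{Im}\,\eta|<\pi/(2N+2)$, and only involve the $c_m$ with $|m|\leqslant N+1$.
\end{lemma}

\begin{proposition}\label{prop:large}
For all $N\geqslant2$ and $x>2\cos\frac\pi{2N+2}$, we have $H_\D\geqslant0$. The kernel is one-dimensional and lies in the supersymmetric sector.
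\end{proposition}

\begin{proof}
To a configuration $\sigma$, associate the heights $a_j=\sum_{i\leqslant j}\sigma_i-\sum_{i>j}\sigma_i$ for $j=0,\dots,N$. They satisfy $|a_j|\leqslant N$, $a_j-a_{j-1}=2\sigma_j$ and $a_N=-a_0$. Define
\[
\Phi\ket\sigma=t_{a_0,a_1}\otimes t_{a_1,a_2}\otimes\dots\otimes t_{a_{N-1},a_N}.
\]
The heights of $(-\sigma_N,\sigma_1,\dots,\sigma_{N-1})$ are $(-a_{N-1},a_0,\dots,a_{N-1})$. Hence, (i) gives $S_\D\Phi=\Phi S_\AD$. A transfer of $\delta$ units on the bond $(1,2)$ changes $a_1$ by $2\delta$ and fixes the other heights. Hence, (iii) gives $h^\eta_{12}\Phi=\Phi k$, where $k$ has the entries $k^{a_0,a_2}_{a_1',a_1}$. Therefore
\[
H_\D\Phi=\Phi K,\qquad K=\sum_{j=0}^{N-1}S_\AD^jkS_\AD^{-j}.
\]
By analyticity, these identities hold in the whole strip.

Our values of $x$ correspond to real or purely imaginary $\eta$ in the strip. For these, $c_m>0$ if $|m|\leqslant N+1$, and $k$ is admissible by \eqref{eq:weights}. By (ii), $\Phi$ is invertible at $\eta=0$, so the zeros of $\det\Phi$ are isolated. Away from them, $(H_\D,S_\D)$ and $(K,S_\AD)$ are similar pairs of commuting normal matrices, and hence unitarily equivalent. Since the unitary group is compact, they are also unitarily equivalent at the zeros. Lemma~\ref{lem:adm} now provides the decomposition required by Proposition~\ref{prop:crit}.
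\end{proof}

Taking $x=2$ and applying Lemma~\ref{lem:susy}, we obtain the uniqueness of the supersymmetry singlet, a question raised in \cite{H15}.

\begin{proposition}\label{prop:singlet}
For all $N\geqslant2$ and $x>0$, $H_\D$ is non-negative on the supersymmetric sector, and its kernel there is spanned by $\ket{\phi_\D}$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor}]
The space in question is the kernel of a matrix obtained by stacking the Laurent coefficients of $T^{(1)}(z|w)$ in $z$. This matrix is a Laurent polynomial in $w$. By \cite{H15,HM}, its kernel is non-trivial for generic $w$, so its rank is at most $3^N-1$ for all $w$. At $w=(1,\dots,1)$, \eqref{eq:key} shows that every vector of the kernel has $S=\tau$ and zero energy. By Theorem~\ref{thm:AD} and Proposition~\ref{prop:singlet}, the rank at this point is $3^N-1$. It therefore has this value generically and near the point, where the kernel is spanned by a holomorphic vector. For the anti-diagonal twist, the component $\U\cdots\U$ of this vector is non-zero near the point. Dividing by it gives $\ket{\psi_\AD}$, whose normalisation in \cite{HM} sets this component to one.
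\end{proof}

\subsection{Sectors with $N-M$ odd}\label{sec:NModd}

\begin{proposition}\label{prop:NModd}
Let $x>0$. On the subspace where $N-M$ is odd, $H_\D\geqslant0$. The kernel in this subspace is spanned by $\ket{\phi_\D}$ for odd $N$, and is trivial for even $N$.
\end{proposition}

\begin{proof}
Let $(H_*,S_*)$ be $(H_\D,S_\D)$ for odd $N$, and $(H_\Per,S_\Per)$ for even $N$. In the basis $\ket\sigma_\circ=\prod_j(-1)^{j\sigma_j}\ket\sigma$, the off-diagonal entries of $h_{12}$ are non-positive, and
\begin{equation}\label{eq:stag}
S_*\ket{\sigma_1\cdots\sigma_N}_\circ=(-1)^M\ket{\sigma_N\sigma_1\cdots\sigma_{N-1}}_\circ .
\end{equation}
Hence $H_*$ has Perron--Frobenius form for each value of $M$, and its lowest eigenvector has $S_*=(-1)^M$. If $N-M$ is odd, then this vector lies in the supersymmetric sector, and its energy is non-negative by Lemma~\ref{lem:susy}.

For odd $N$, Proposition~\ref{prop:singlet} shows that this energy is zero only for $M=0$, where the vector is proportional to $\ket{\phi_\D}$.

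For even $N$, $H_\D$ is obtained from $H_\Per$ by attaching the sign $(-1)^\delta$ to the transfers of $\delta$ units on the bond $(N,1)$. By spin reversal, we may assume $1\leqslant M\leqslant N-1$. Choose $\rho\in\{0,1\}^N$ with sum $M+1$, and let $\rho^{(j)}$ be $\rho$ with its $j$th entry lowered by one. Then $\rho^{(1)},\dots,\rho^{(N)}$ form a cycle of unit transfers which uses the bond $(N,1)$ once. By Lemma~\ref{lem:PF}, the lowest eigenvalue of $H_\D$ with magnetisation $M$ is strictly larger than that of $H_\Per$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Part (ii) follows from Propositions~\ref{prop:singlet} and~\ref{prop:NModd}. The first range in (i) is Proposition~\ref{prop:large}. By Appendix~\ref{app:zero}, (C1) holds at $x=0$, and the kernel at this point lies in the supersymmetric sector. On the orthogonal complement of this sector, $H_\D$ is therefore positive definite for $x=0$, and hence for small $x$. Together with (ii), this gives the second range.
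\end{proof}

\subsection{The threshold $|x|=\sqrt2$}

Let $N\geqslant3$ be odd and $x>0$. We use the orthonormal basis
\[
e_1=\tfrac1{\sqrt2}(\ket\U+\ket\Dn),\qquad e_2=\tfrac\ii{\sqrt2}(\ket\U-\ket\Dn),\qquad e_3=\ii\ket0,
\]
and write $|r)=e_{r_1}\otimes\dots\otimes e_{r_N}$ for a word $r\in\{1,2,3\}^N$. With $x_1=x_2=x/\sqrt2$ and $x_3=\sqrt2$, the density \eqref{eq:h} becomes
\begin{equation}\label{eq:cart}
h|pp)=x_p^2|pp)-\sum_{s\neq p}x_px_s|ss),\qquad h|ps)=\big(1+\tfrac{x^2}2\big)|ps)+\beta_{ps}|sp)\quad(p\neq s),
\end{equation}
where $\beta$ is symmetric, and
\[
\beta_{13}=\beta_{23}=1,\qquad\beta_{12}=\tfrac{x^2}2-1 .
\]
The sign change of $\beta_{12}$ is the origin of the threshold. Both twists are diagonal in this basis:
\[
\Omega_\D=\mathrm{diag}(-1,-1,1),\qquad\Omega_\AD=\mathrm{diag}(-1,1,-1).
\]
If $n_p$ is the number of letters $p$, then $F=(-1)^{n_2}$ and $(-1)^M=(-1)^{n_1+n_2}$.

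The subspace of odd $M$ is $U\oplus U'$, where $U$ is spanned by the words with $n_2$ odd and $n_1,n_3$ even, and $U'$ by those with $n_1$ odd and $n_2,n_3$ even. Both are invariant under $H_\D$ and $H_\AD$. The rotation $e^{\ii\pi M/2}$ commutes with $H_\D$ and maps $U$ onto $U'$. By \eqref{eq:sectorAD} and Theorem~\ref{thm:AD}, the lowest eigenvalue of $H_\AD$ on $U$ is zero.

\begin{lemma}\label{lem:cart}
After a change of the signs of the basis vectors of $U$, $H_\D$ has Perron--Frobenius form on $U$ if $x\leqslant\sqrt2$. The same holds for $H_\AD$ if $x\geqslant\sqrt2$. For $x=\sqrt2$, the two resulting matrices are equal.
\end{lemma}

\begin{proof}
Let $\mathcal E=\{\{1,3\},\{2,3\}\}$ in the first case, and let $\mathcal E$ consist of all three pairs in the second. Multiply $|r)$ by $(-1)^{I(r)}$, where $I(r)$ counts the pairs $i<j$ with $r_i>r_j$ and $\{r_i,r_j\}\in\mathcal E$. A move $pp\to ss$ on the bond $(1,2)$ preserves the parity of $I$. A move $ps\to sp$ changes it exactly if $\{p,s\}\in\mathcal E$. Thus each off-diagonal entry of $h_{12}$ is replaced by minus its modulus.

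Moving the last letter $p$ of a word to the front multiplies $(-1)^I$ by
\[
\lambda_p=\prod_{s:\,\{p,s\}\in\mathcal E}(-1)^{n_s}.
\]
On $U$, we have $\lambda=(1,1,-1)$ in the first case, and $\lambda=(-1,1,-1)$ in the second. Comparing with the twists, we see that $-S_\D$ in the first case, and $S_\AD$ in the second, act in the new basis as the cyclic shift of words. By \eqref{eq:H}, this proves the statements on the signs and on $x=\sqrt2$.

It remains to show connectedness, without using the move $12\leftrightarrow21$. The number of letters other than $3$ is odd. If it exceeds one, then two such letters that are consecutive around the ring are equal. We make them adjacent by exchanges with letters $3$, and convert them to $33$. We eventually reach a word with one letter $2$ and $N-1$ letters $3$, and all such words are connected by exchanges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
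The case $x=0$ is in Appendix~\ref{app:zero}, and (i) is Proposition~\ref{prop:NModd}. For (ii), let $E$ be the lowest eigenvalue of $H_\D$ on $U$. If $x=\sqrt2$, then $E=0$ by Lemma~\ref{lem:cart}.

Let $x\neq\sqrt2$. The matrices of $H_\D$ and $H_\AD$ differ only by signs on the bond $(N,1)$, and these come from conjugation by $\Omega_\D\Omega_\AD=\mathrm{diag}(1,-1,-1)$ on site $1$. Since $\beta_{12}\neq0$, the $N$ words with one letter $2$ and $N-1$ letters $1$ form a cycle. It uses the bond $(N,1)$ once, with relative sign $-1$. By Lemma~\ref{lem:PF}, the Hamiltonian that has Perron--Frobenius form has the strictly smaller lowest eigenvalue on $U$. Hence $E<0$ for $x<\sqrt2$, and $E>0$ for $x>\sqrt2$.

For $x\leqslant\sqrt2$, the eigenvalue $E$ is non-degenerate in $U$, and thus has multiplicity two in $U\oplus U'$. Its eigenvector in $U$ is an eigenvector of $M^2$, since $M^2$ preserves $U$ and commutes with $H_\D$. It has a non-zero component along $|23\cdots3)$, on which $M^2=1$. Therefore $M=\pm1$ on the eigenspace, and both values occur by spin reversal.
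\end{proof}

\subsection{Further negative eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We fix the magnetisation $M$, use the basis $\ket\sigma_\circ$ of Section~\ref{sec:NModd}, and write $H_\D=H_0+xH_1+x^2H_2$. By \eqref{eq:stag}, the bond $(N,1)$ acts in this basis like all other bonds. Let $\ket{\Psi_0}$ and $\ket{\Psi_2}$ be the sums of the basis vectors with no zeros and with exactly two zeros. Let $\ket{\Psi_2'}$ be the part of $\ket{\Psi_2}$ in which the zeros are adjacent on the ring. From \eqref{eq:h}, we find
\[
H_0\ket{\Psi_0}=0,\qquad H_1\ket{\Psi_0}=-2\ket{\Psi_2'},\qquad H_0\ket{\Psi_2}=2\ket{\Psi_2'}.
\]
By Appendix~\ref{app:zero}, $H_0\geqslant0$ and its kernel at this magnetisation is spanned by $\ket{\Psi_0}$. For small $x$, the lowest eigenvalue is therefore analytic, and all other eigenvalues are positive. The lowest eigenvalue is even in $x$, and its eigenvector is $\ket{\Psi_0}+x\ket{\Psi_2}+O(x^2)$. With $n_\pm=(N\pm M)/2$, its coefficient of $x^2$ is
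\begin{align*}
\frac{\langle\Psi_0|H_2|\Psi_0\rangle+\langle\Psi_0|H_1|\Psi_2\rangle}{\langle\Psi_0|\Psi_0\rangle}
&=N\binom N{n_+}^{-1}\left(\binom{N-2}{n_+-2}+\binom{N-2}{n_+}-2\binom{N-2}{n_+-1}\right)\\
&=\frac{n_+(n_+-1)+n_-(n_--1)-2n_+n_-}{N-1}=\frac{M^2-N}{N-1}.
\end{align*}
This proves \eqref{eq:pert}. For small $x\neq0$, each odd $M$ with $M^2<N$ thus carries exactly one negative eigenvalue, and those with $M^2>N$ carry none. Even $M$ carry none by Theorem~\ref{thm:odd}. For $N\geqslant11$, the values $M=\pm1,\pm3$ all satisfy $M^2<N$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the combinatorial eigenvector for the anti-diagonal twist is the unique ground state for all $N$ and all $x\neq0$. For the diagonal twist and odd $N$, the combinatorial eigenvector is the unique ground state precisely when $|x|>\sqrt2$. Below this threshold the ground states have magnetisation $\pm1$, and the number of negative eigenvalues at small $x$ grows like $\sqrt N$.

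One case of the conjectures of \cite{HM} remains open. It concerns the diagonal twist with $N$ even and $\varepsilon_N\leqslant|x|\leqslant2\cos\frac\pi{2N+2}$, in the sectors where $M$ is even and $S_\D\neq-1$. In this range, the numbers $c_a$ in \eqref{eq:weights} are no longer all positive, and the height basis gives no Perron--Frobenius form. The conformal spectrum described in \cite{FM} supports the conjecture there. By Proposition~\ref{prop:singlet}, it would suffice to show that every ground state has $S_\D=-1$.

\appendix

\section{The point $x=0$}\label{app:zero}

At $x=0$, the eigenvalues of $h$ are $0$ and $2$, so $H\geqslant0$. A vector is annihilated by $h$ on a given bond if and only if its components satisfy
\begin{equation}\label{eq:ker0}
\psi_{\cdots\U\Dn\cdots}=\psi_{\cdots\Dn\U\cdots},\qquad
\psi_{\cdots\sigma0\cdots}=-\psi_{\cdots0\sigma\cdots}\quad(\sigma=\pm1),\qquad\psi_{\cdots00\cdots}=0 .
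\end{equation}
Impose this on the first $N-1$ bonds. Components with two or more zeros vanish, because two zeros can be made adjacent. Let $n$ be the number of spins $\U$. The components without zeros are then arbitrary numbers $\alpha_n$, $0\leqslant n\leqslant N$. Those with a single zero at site $j$ are $(-1)^j\gamma_n$, with arbitrary $\gamma_n$, $0\leqslant n\leqslant N-1$. It remains to impose \eqref{eq:ker0} on $\Omega_1\psi$ for the bond $(N,1)$.

For the diagonal twist, there is no condition on the $\alpha_n$, and we obtain $\gamma_n=(-1)^{N+1}\gamma_n$. The kernel has dimension $2N+1$ for odd $N$, with one vector for each magnetisation. For even $N$, it has dimension $N+1$, and $S_\D=-1=\tau$ on it.

For the anti-diagonal twist, the conditions are $\alpha_{n+2}=\alpha_n$ and $\gamma_{n+1}=(-1)^N\gamma_n$. The kernel has dimension $2+1=3$.

\section{Construction of the height basis}\label{app:heights}

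We prove Lemma~\ref{lem:frames}. Let $\eta$ be real and $q=e^\eta$, and note that $c_{a-1}+c_{a+1}=xc_a$.

\paragraph{Fusion.} In $\mathbb C^2\otimes\mathbb C^2$, let $\ket u=q^{-1/2}\ket{\up\dn}-q^{1/2}\ket{\dn\up}$. We identify $\mathbb C^3$ with the orthogonal complement of $\ket u$ through
\[
\ket\U=\ket{\up\up},\qquad\ket0=x^{-1/2}\big(q^{1/2}\ket{\up\dn}+q^{-1/2}\ket{\dn\up}\big),\qquad\ket\Dn=\ket{\dn\dn}.
\]
Then $\Omega_\D=-\varsigma^3\otimes\varsigma^3$. Let $\pi:\mathbb C^3\otimes\mathbb C^3\to\mathbb C^2\otimes\mathbb C^2$ be the contraction of the two middle spins with $\langle u|$, and let $\omega=\langle u|\pi$. The map $\sqrt x\,\pi$ annihilates $\ket{\U\U}$ and $\ket{\Dn\Dn}$, and acts on the other basis vectors by
\begin{gather*}
\ket{\U0}\mapsto q^{-1}\ket{\up\up},\quad\ket{0\U}\mapsto-q\ket{\up\up},\quad\ket{0\Dn}\mapsto q^{-1}\ket{\dn\dn},\quad\ket{\Dn0}\mapsto-q\ket{\dn\dn},\\
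\ket{\U\Dn}\mapsto\sqrt{x/q}\,\ket{\up\dn},\quad\ket{\Dn\U}\mapsto-\sqrt{xq}\,\ket{\dn\up},\quad
\ket{00}\mapsto x^{-1/2}\big(q^{-3/2}\ket{\dn\up}-q^{3/2}\ket{\up\dn}\big).
\end{gather*}
Hence $\omega=q^{-1}\langle\U\Dn|-\langle00|+q\langle\Dn\U|$. A comparison with \eqref{eq:h} gives
\begin{equation}\label{eq:TL}
h^\eta=x^2-x\,\pi^t\pi-\omega^t\omega .
\end{equation}

\paragraph{Paths.} For each $a\in\mathbb Z$, the vectors
\[
f_{a,a+1}=\frac{q^{-a/2}\ket\up+q^{a/2}\ket\dn}{\sqrt{c_a}},\qquad
f_{a,a-1}=(-1)^a\,\frac{q^{a/2}\ket\up-q^{-a/2}\ket\dn}{\sqrt{c_a}}
\]
form an orthonormal basis of $\mathbb C^2$. They satisfy
\begin{equation}\label{eq:f}
\langle u|(f_{a,m}\otimes f_{m,b})=\delta_{ab}(-1)^a\sqrt{c_m/c_a},\qquad\varsigma^3f_{a,m}=(-1)^af_{-a,-m}.
\end{equation}
Define $t_{a,b}=\sum_mC_{a,m,b}\,f_{a,m}\otimes f_{m,b}$, where the non-zero coefficients are
\[
C_{a,a\pm1,a\pm2}=\pm1,\qquad C_{a,a\pm1,a}=\pm\sqrt{\frac{c_{a\mp1}}{xc_a}} .
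\]
By \eqref{eq:f}, the three vectors $t_{a,b}$ with fixed $a$ form an orthonormal basis of $\mathbb C^3$. Property (i) follows from \eqref{eq:f} and $C_{-a,-m,-b}=-C_{a,m,b}$. Property (ii) holds because, at $q=1$, the vectors $f_{a,a+1}$ and $(-1)^af_{a,a-1}$ do not depend on $a$.

\paragraph{Matrix elements.} For fixed $a$, the vectors $t_{a,b}\otimes t_{b,a'}$ form an orthonormal basis of $\mathbb C^3\otimes\mathbb C^3$. From \eqref{eq:f},
\begin{align*}
\pi(t_{a,b}\otimes t_{b,a'})&=\sum_m(-1)^mC_{a,m,b}\,C_{b,m,a'}\sqrt{c_b/c_m}\;f_{a,m}\otimes f_{m,a'},\\
\omega(t_{a,b}\otimes t_{b,a'})&=-\delta_{aa'}(-1)^{(b-a)/2}\sqrt{c_b/c_a}.
\end{align*}
The vectors $f_{a,m}\otimes f_{m,a'}$ with fixed $a$ are orthonormal. Thus \eqref{eq:TL} does not change $a'$, and its matrix is symmetric, with entries
\[
k^{a,a'}_{b',b}=x^2\delta_{bb'}-\sqrt{c_bc_{b'}}\left(x\sum_m\frac{C_{a,m,b}C_{b,m,a'}C_{a,m,b'}C_{b',m,a'}}{c_m}+\delta_{aa'}\frac{(-1)^{(b-b')/2}}{c_a}\right).
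\]
The diagonal entries are rational in $x$ and the $c_m$. For $a'=a\pm2$ and $\{b,b'\}=\{a,a\pm2\}$, only $m=a\pm1$ contributes, and we obtain the first entry of \eqref{eq:weights}. For $a'=a$ and the same $b,b'$, we obtain
\[
\sqrt{\frac{c_{a\pm2}}{c_a}}\left(\frac{c_{a\mp1}}{c_{a\pm1}}+1\right)=\frac{x\sqrt{c_ac_{a\pm2}}}{c_{a\pm1}} .
\]
For $a'=a$ and $\{b,b'\}=\{a-2,a+2\}$, the sum over $m$ vanishes, and the last term gives the third entry.

Finally, if all heights have modulus at most $N$, then only the $c_m$ with $|m|\leqslant N+1$ occur. For $|\mathrm{Im}\,\eta|<\pi/(2N+2)$, these numbers and $x=c_1$ have positive real parts. Their principal square roots are therefore analytic in the strip. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{RS} A.~V. Razumov and Yu.~G. Stroganov, \emph{Spin chains and combinatorics}, J. Phys. A \textbf{34} (2001) 3185--3190.

\bibitem{YF} X.~Yang and P.~Fendley, \emph{Non-local spacetime supersymmetry on the lattice}, J. Phys. A \textbf{37} (2004) 8937--8948.

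\bibitem{HL} C.~Hagendorf and J.~Li\'enardy, \emph{On the transfer matrix of the supersymmetric eight-vertex model. I. Periodic boundary conditions}, arXiv:1711.04397.

\bibitem{ZF} A.~B. Zamolodchikov and V.~A. Fateev, \emph{A model factorized $S$-matrix and an integrable spin-$1$ Heisenberg chain}, Sov. J. Nucl. Phys. \textbf{32} (1980) 298--303.

\bibitem{H13} C.~Hagendorf, \emph{Spin chains with dynamical lattice supersymmetry}, J. Stat. Phys. \textbf{150} (2013) 609--657, arXiv:1207.0357.

\bibitem{H15} C.~Hagendorf, \emph{The nineteen-vertex model and alternating sign matrices}, J. Stat. Mech. (2015) P01017, arXiv:1405.4726.

\bibitem{HM} C.~Hagendorf and A.~Morin-Duchesne, \emph{Symmetry classes of alternating sign matrices in the nineteen-vertex model}, arXiv:1601.01859.

\bibitem{Kup} G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. Math. \textbf{156} (2002) 835--866.

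\bibitem{FM} H.~Frahm and M.~J. Martins, \emph{Finite size properties of staggered $U_q[sl(2|1)]$ superspin chains}, arXiv:1012.1753.

\bibitem{Bax} R.~J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. II. Equivalence to a generalized ice-type lattice model}, Ann. Phys. \textbf{76} (1973) 25--47.

\bibitem{Pas} V.~Pasquier, \emph{Two-dimensional critical systems labelled by Dynkin diagrams}, Nucl. Phys. B \textbf{285} (1987) 162--172.

\bibitem{NT} G.~Niccoli and V.~Terras, \emph{The 8-vertex model with quasi-periodic boundary conditions}, arXiv:1508.03230.

\bibitem{Ken} T.~Kennedy, \emph{Non-positive matrix elements for Hamiltonians of spin-1 chains}, J. Phys.: Condens. Matter \textbf{6} (1994) 8015--8022.

\bibitem{OH} K.~Okunishi and K.~Harada, \emph{Symmetry-protected topological order and negative-sign problem for $SO(N)$ bilinear-biquadratic chains}, Phys. Rev. B \textbf{89} (2014) 134422.

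\bibitem{Wit} E.~Witten, \emph{Constraints on supersymmetry breaking}, Nucl. Phys. B \textbf{202} (1982) 253--316.

\end{thebibliography}

\end{document}
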